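# Sharp complexity thresholds for the admissibility of odd-vertex pairings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörsch proved that deciding whether an odd-vertex pairing is admissible is co-NP-complete. We show that this remains true for simple 3-connected planar graphs of maximum degree 4, and for simple planar graphs of treewidth 3. Both bounds are best possible: we characterize the cut-admissible pairings of planar graphs of maximum degree 3 and of graphs of treewidth 2, and recognize them in polynomial time. This leads to a complete classification of the planar case by maximum degree and treewidth. We also obtain running times that are tight under the Exponential Time Hypothesis.

## 1. Introduction

Graphs are finite and may have parallel edges unless called simple. Loops created by an operation are deleted. For $X\subseteq V$, let $d_G(X)$ be the number of edges leaving $X$, and $e_G(X)$ the number of edges inside $X$. The set $X$ is *nontrivial* if $\emptyset\ne X\ne V$. Let $\lambda_G(u,v)$ denote local edge-connectivity, and put

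$$\hat\lambda_G(u,v)=2\lfloor\lambda_G(u,v)/2\rfloor,\qquad R_G(X)=\max\{\hat\lambda_G(u,v):u\in X,\ v\notin X\},$$

with $R_G(\emptyset)=R_G(V)=0$. An orientation of $G$ is *well-balanced* if it has $\lfloor\lambda_G(u,v)/2\rfloor$ arc-disjoint directed $u$–$v$ paths for all $u\neq v$.

An *odd-vertex pairing*, or simply *pairing*, is a perfect matching $F$ of new edges on the odd-degree vertices of $G$. It is

- *cut-admissible* if $d_G(X)-d_F(X)\ge R_G(X)$ for all $X\subseteq V$;
- *orientation-admissible* if every Eulerian orientation of $G+F$ restricts to a well-balanced orientation of $G$.

We write CA and OA for the problems of deciding these two properties.

### Previous results

Nash-Williams [1] proved that every graph has a cut-admissible pairing, and hence a well-balanced orientation. Frank [2, Research Problem 9.8.1] asked whether a given pairing can be checked efficiently. Hörsch [3] answered this by proving that CA and OA are co-NP-complete. To my knowledge, this is the strongest previous result on the two problems.

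The instances in [3] have unbounded treewidth and two vertices of unbounded degree, and no planarity is claimed for them. Their hardness comes from the large connectivity requirement between those two vertices.

### New results

Call a pairing *disconnecting* if some Eulerian orientation of $G+F$ restricts to an orientation of $G$ that is not strongly connected. Let $n=|V(G)|$.

**Theorem 1.** CA and OA are co-NP-complete on each of the following classes of simple 2-edge-connected graphs:

- **(a)** 3-connected planar graphs of maximum degree 4;
- **(b)** planar graphs of treewidth at most 3;
- **(c)** graphs of treewidth at most 3 with only one vertex of degree greater than 3.

In (a) and (c), it is NP-hard even to distinguish cut-admissible pairings from disconnecting ones. Under the Exponential Time Hypothesis (ETH), neither problem can be solved in time $2^{o(\sqrt n)}$ on class (a), or in time $2^{o(n)}$ on class (c).

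**Theorem 2.** CA can be solved

- **(a)** in polynomial time on graphs of treewidth at most 2;
- **(b)** in polynomial time on planar graphs of maximum degree at most 3;
- **(c)** in time $2^{O(\Delta w)}n^{O(1)}$ on graphs of maximum degree $\Delta$ and treewidth $w$.

The same holds for OA on 2-edge-connected graphs.

Planar graphs have treewidth $O(\sqrt n)$, so Theorem 2(c) gives time $2^{O(\sqrt n)}$ on the class in Theorem 1(a). Trying all cuts gives time $2^{O(n)}$ on the class in Theorem 1(c). Thus both ETH bounds are tight. The two theorems also give the following dichotomy.

**Corollary 3.** Fix $\Delta,w\in\mathbb N\cup\{\infty\}$. On planar graphs of maximum degree at most $\Delta$ and treewidth at most $w$, CA is in P if $\Delta\le3$, if $w\le2$, or if both $\Delta$ and $w$ are finite. In every other case it is co-NP-complete. The same dichotomy holds for OA on 2-edge-connected planar graphs.

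Theorem 2(a) and (b) come from structural characterizations, by edge-disjoint paths (Theorem 7) and by ear decompositions (Theorem 9). Theorem 2(a) contrasts with the ordinary multiflow cut condition: non-uniform sparsest cut is NP-hard already at treewidth 2 (see [5]).

## 2. Preliminaries

An *Eulerian pair* $(G,F)$ consists of two graphs on the same vertex set such that all degrees in $G+F$ are even. Here $F$ need not be a matching. Put

$$\sigma(X)=d_G(X)-d_F(X).$$

This number is even, and $\sigma(X)=\sigma(V\setminus X)$. The pair is *admissible* if $\sigma(X)\ge R_G(X)$ for all $X$. Directly from the definition:

> **(M)** If $(G,F)$ is admissible and $X$ is a minimum $u$–$v$ cut of $G$, then $d_F(X)\le1$. If moreover $d_G(X)$ is even, then $d_F(X)=0$.

When $F$ is a pairing, summing degrees gives $\sigma(X)=2q(X)$, where

$$q(X)=\sum_{v\in X}\lfloor d_G(v)/2\rfloor-e_G(X)+e_F(X).\tag{1}$$

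The next lemma is essentially known (see [1, 3, 4]). We include the short proof.

**Lemma 4.** Let $F$ be a pairing of $G$.

1. If $F$ is cut-admissible, then it is orientation-admissible.
2. If $\sigma(X)\le0$ for some nontrivial $X$, then $F$ is disconnecting.
3. If $G$ is 2-edge-connected, then the two notions of admissibility coincide.

*Proof.* In every Eulerian orientation of $G+F$,

$$d^+_G(X)=\tfrac12\big(d_G(X)+d_F(X)\big)-d_F^+(X)=\tfrac12\sigma(X)+d_F^-(X).$$

Together with Menger's theorem, this proves the first statement.

Suppose $F$ is not disconnecting, and fix $X$. If an arc $xy$ of $F$ enters $X$, reverse it together with a directed $y$–$x$ path in $G$. The orientation stays Eulerian and $d_F^-(X)$ decreases. Repeating this, we reach an Eulerian orientation with $d_G^+(X)=\sigma(X)/2$. In particular $\sigma(X)>0$ if $X$ is nontrivial, which proves the second statement.

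If $G$ is 2-edge-connected and $F$ is orientation-admissible, then $F$ is not disconnecting. The orientation just found is well-balanced, so $\sigma(X)\ge R_G(X)$. ∎

**Subdivision.** In a 2-edge-connected graph, subdividing an edge does not change whether a pairing is cut-admissible. Indeed, connectivities between old vertices are unchanged. The value of $\sigma$ on an old cut is the minimum of its values on the two extensions of that cut. Pairs involving the new vertex have requirement 2, and the new singleton has $\sigma=2$. Cuts with $\sigma\le0$ also persist.

## 3. Proof of Theorem 1

Both problems are in co-NP, with a violating set or a violating orientation as the certificate. All graphs constructed below are 2-edge-connected, so by Lemma 4 it suffices to analyse CA.

### 3.1 A common gadget for (a) and (b)

We reduce from Vertex Cover. Let $H$ have vertex set $\{1,\dots,p\}$, $m$ edges and vertex cover number $\tau$. The question is whether $\tau\le k$. We may assume that $H$ has no isolated vertices, that $p\ge3$, and that $1\le k<p$. After doubling every edge, $H$ has minimum degree at least 2.

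For each $i$, take a path $P_i$ with one vertex for each edge of $H$ incident with $i$. Let $F_H$ pair the two vertices that represent the same edge of $H$. Join all vertices of all these paths to a new vertex $h$. Finally, join each end of $P_i$ to an *attachment vertex*, specified later. All vertices of $P_i$ then have degree 3. The *$i$-th ear* is $P_i$ together with its two attachment edges and their ends.

For a set $X$ not containing $h$, let $I(X)$ be the set of $i$ such that the whole $i$-th ear lies in $X$. Put

$$q_i(X)=|X\cap V(P_i)|-\#\{\text{edges of the $i$-th ear with both ends in }X\}.$$

If $i\in I(X)$, then $q_i(X)=-1$. Otherwise $q_i(X)\ge0$. To see this, view the ear as a path, fix a vertex of it outside $X$, and charge each edge inside $X$ to its end nearer to that vertex. The charged vertices are distinct and lie in $P_i$.

Writing $I=I(X)$, we obtain

$$\sum_i q_i(X)+e_{F_H}(X)\ \ge\ e_H(I)-|I|\ \ge\ \tau-p.\tag{2}$$

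The last inequality holds because $I$ contains an independent set of size at least $|I|-e_H(I)$. Equality holds throughout if $X$ contains all attachment vertices, contains $P_i$ for the $i$ in a maximum independent set, and avoids the other paths.

### 3.2 Planar graphs of treewidth three

Take a cycle $a_1\dots a_p$, called the *ring*, and replace each of its edges by $k$ parallel edges. Attach $P_i$ to $a_i$ and $a_{i+1}$, with indices modulo $p$. Call the resulting graph $G$. We have $d_G(a_i)=2k+2$ and $d_G(h)=2m$, so $F=F_H$ is a pairing. Since $G-h$ is outerplanar, $G$ is planar and has treewidth at most 3.

We first check that $\lambda_G(a_1,h)=2k+2$. An $a_1$–$h$ cut that splits the ring contains at least $2k$ ring edges. It also contains an edge from each of the two $a_1$–$h$ paths of length two. An $a_1$–$h$ cut that does not split the ring meets $2p\ge2k+2$ edge-disjoint paths of length two from the ring to $h$.

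Now let $\emptyset\ne X\subseteq V-h$, and let $A$ be the set of ring vertices in $X$. By (1),

$$q(X)=(k+1)|A|-e_G(A)+\sum_iq_i(X)+e_F(X).$$

There are three cases.

- **$A$ is empty.** Then $G[X]$ is a forest and all its vertices have degree 3 in $G$. Hence $\sigma(X)\ge2\ge R_G(X)$.
- **$A$ is a nonempty proper part of the ring.** Then $A$ contains $j\le|A|-1$ pairs $\{a_i,a_{i+1}\}$, and $|I(X)|\le j$. So $q(X)\ge(k+1)|A|-kj-j\ge k+1$. Hence $\sigma(X)\ge2k+2\ge R_G(X)$.
- **$A$ is the whole ring.** Then $R_G(X)=2k+2$. By (2), the minimum of $q$ over these sets is $p+(\tau-p)=\tau$.

Thus $F$ is cut-admissible if and only if $\tau>k$. Subdividing the ring edges makes $G$ simple and preserves planarity and the treewidth bound. This proves (b).

### 3.3 Planar graphs of maximum degree four

Replace $H$ by two disjoint copies of itself and double $k$. Now $p,m,k,\tau$ are all even.

**An intermediate graph.** Attach both ends of every $P_i$ to a single vertex $s$. For $j=1,\dots,2k$, add a vertex $x_j$ joined to $s$ by three edges, and a vertex $y_j$ joined to $h$ by three edges. Call this planar graph $G_0$, and let

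$$F=F_H\cup\{x_jy_j:1\le j\le2k\}.$$

The degrees $d(s)=2p+6k$ and $d(h)=2m+6k$ are divisible by 4. All other degrees are 3, and $F$ is a pairing.

Every nonempty $X$ avoiding both $s$ and $h$ induces a forest, so

$$\sigma(X)\ge2.\tag{3}$$

Suppose instead that $s\in X$ and $h\notin X$. In (1), the vertex $s$ contributes $p+3k$. Each $x_j\in X$, with its three edges, contributes $-2$. Each $y_j\in X$ contributes a positive amount. By (2), the minimum of $q$ over these sets is $p+3k-4k+(\tau-p)$. Therefore

$$\min\{\sigma(X):s\in X,\ h\notin X\}=2(\tau-k).\tag{4}$$

**Removing the large degrees.** We replace $s$ and $h$ by grid gadgets, an idea also used in [3]. For $d$ divisible by 4, take the cylindrical grid with $d$ rows, each a $d$-cycle, and $d$ columns, each a path. Split the last row into groups of four consecutive vertices. For each group add a *cap vertex* adjacent to its four members. Call this graph $W_d$. Its first-row vertices have degree 3, and all its other vertices have degree 4.

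**Lemma 5.** Let $S$ be a nontrivial vertex set of $W_d$ containing $t$ vertices of the first row. Then $d_{W_d}(S)\ge\min(t,d-t)+2$ and $d_{W_d}(S)\ge3$.

*Proof.* If $S$ does not split the cylinder, then $S$ or its complement consists of cap vertices. In that case $\min(t,d-t)=0$ and the cut has at least 4 edges. If $S$ splits every row, the cut has at least $2d$ edges.

In the remaining case we may assume, after complementing, that $S$ meets the cylinder and misses some row. Every column meeting $S$ then contains a cut edge, and there are at least $\max(1,t)$ such columns. If some row is split, it supplies two more cut edges. Otherwise some row lies in $S$, so all $d\ge d/2+2$ columns are cut. ∎

In a plane drawing of $G_0$, replace each $v\in\{s,h\}$ by a copy of $W_{d(v)}$. Attach the former edges of $v$ to distinct first-row vertices, in their cyclic order. The resulting graph $G$ is simple and planar. Gadget vertices have degree 4 and all other vertices have degree 3. So $F$ is a pairing of $G$, and $R_G\le4$.

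The graph $G$ is 3-connected. Indeed, both gadgets are 3-connected, and they are joined by three disjoint paths through ends of the $P_i$. Every other vertex has three paths to the gadgets that share only that vertex.

If $\tau\le k$, then (4) gives a nontrivial cut of $G$ with $\sigma\le0$. By Lemma 4, $F$ is disconnecting.

Suppose $\tau>k$. By parity, $\tau\ge k+2$. Let $X$ be a nontrivial vertex set of $G$.

- **$X$ splits neither gadget.** If $X$ separates the two gadgets, then $\sigma(X)\ge4$ by (4). Otherwise one side consists of vertices of degree 3, so $R_G(X)\le2$, and (3) applies.
- **$X$ splits a gadget.** Move each split gadget entirely to a side containing at least half of its first row, and call the resulting set $X^*$. By Lemma 5, each move decreases $d_G$ by at least 2. It does not change $d_F$. If $X^*$ is nontrivial, then $\sigma(X)\ge\sigma(X^*)+2\ge4$. If $X^*$ is trivial, then $d_F(X)=0$. In that case $\sigma(X)\ge3$ by Lemma 5, and hence $\sigma(X)\ge4$ by parity.

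So $F$ is cut-admissible. This proves (a), including the statement about disconnecting pairings.

The graph $G$ has $O((p+m)^2)$ vertices. Under ETH, Vertex Cover has no $2^{o(p+m)}$ algorithm [6]. This gives the lower bound for (a).

### 3.4 One vertex of degree greater than three

This reduction is modelled on the hardness of finding paths that avoid forbidden pairs [7]. Take a 3-SAT formula with $m\ge2$ clauses. Each clause has three literals, with repetitions allowed, and each variable occurs a bounded number of times. This problem is NP-hard, and under ETH it has no $2^{o(m)}$ algorithm [6].

For the $j$-th literal of clause $i$, take a path $Q_{ij}$. It has one vertex $c_{ij}$ and one further vertex for each occurrence of the complementary literal.

The gadget for clause $i$ has four more vertices $s_i,s_i',t_i',t_i$ and the edges $s_is_i'$ and $t_i't_i$. Join the ends of $Q_{i1}$ to $s_i$ and $t_i$, respectively. Join the ends of each of $Q_{i2}$ and $Q_{i3}$ to $s_i'$ and $t_i'$, respectively. The gadget has three $s_i$–$t_i$ paths, called *routes*, one for each literal.

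Add *link edges* $t_is_{i+1}$, with indices modulo $m$. The graph so far is series-parallel. Join every vertex of every $Q_{ij}$ to a new vertex $h$. For each of the vertices $s_i,t_i',t_i$, add a private *dummy vertex* joined only to $h$, by three edges. Call the result $G$. It has treewidth at most 3, and every vertex other than $h$ has degree 3.

The pairing $F$ consists of:

- the *local pairs* $c_{i1}s_i'$ and $c_{i2}c_{i3}$;
- for every two complementary occurrences, a *conflict pair* joining the two corresponding path vertices;
- the pairs joining each of $s_i,t_i',t_i$ to its dummy vertex.

These pairs cover $V-h$, so $h$ has even degree. Also $R_G(X)=2$ for every nontrivial $X$. For $\emptyset\ne X\subseteq V-h$, formula (1) becomes

$$q(X)=c(X)-\mu(X)+e_F(X),$$

where $c(X)\ge1$ is the number of components of $G[X]$ and $\mu(X)$ is its cycle rank.

Let $\mu_i\le2$ be the cycle rank of the part of gadget $i$ induced by $X$. Each of the three cycles of the gadget contains a local pair. If $\mu_i=2$, then $X$ contains the whole gadget. So $X$ contains at least $\mu_i$ local pairs of gadget $i$.

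A cycle of $G-h$ that uses one link edge uses all of them. Therefore $\mu(X)\le\sum_i\mu_i+1$, with equality only if $X$ contains a route of every gadget.

It follows that $q(X)\le0$ is possible only if $X$ contains a route of every gadget and no conflict pair. In that case the formula is satisfiable. Conversely, given a satisfying assignment, choose the route of one true literal in each clause. These routes and the link edges form a cycle containing no pair of $F$. Its vertex set has $q\le0$.

Thus $F$ is disconnecting if the formula is satisfiable, and cut-admissible otherwise. Subdividing the parallel edges gives a simple graph with $O(m)$ vertices. This completes the proof of Theorem 1. ∎

## 4. Treewidth two

A *2-tree* is built from $K_2$ by repeatedly adding a vertex adjacent to both ends of an edge. We use two standard facts.

- If $G$ has treewidth at most 2 and at least two vertices, one can find in polynomial time a 2-tree $T$ on $V(G)$ that *supports* $G$. This means that the ends of every edge of $G$ are adjacent in $T$.
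- If a 2-tree $T$ has at least three vertices and $uv\in E(T)$, then some $z\notin\{u,v\}$ has degree 2 in $T$. Its two neighbours are adjacent, and $T-z$ is a 2-tree.

A *$uv$-routing* of $(G,F)$ is a family of pairwise edge-disjoint paths in $G$, consisting of one path between the ends of each edge of $F$ and $\hat\lambda_G(u,v)$ further $u$–$v$ paths.

**Theorem 7.** Let $(G,F)$ be an Eulerian pair with $G$ supported by a 2-tree $T$. Then $(G,F)$ is admissible if and only if it has a $uv$-routing for every $uv\in E(T)$. In polynomial time, one can find these routings or conclude that the pair is not admissible.

We need two lemmas. The first is a standard uncrossing step from proofs of Nash-Williams' theorem.

**Lemma 6.** Let $(G,F)$ be an Eulerian pair, and let $S\ni a$ be a minimum $a$–$b$ cut of $G$ with $d_F(S)=0$. If $\sigma\ge R_G$ holds on all subsets of $S$ and on all subsets of $V\setminus S$, then $(G,F)$ is admissible.

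*Proof.* Since $\sigma(S)$ is even, $\sigma(S)=d_G(S)=\hat\lambda_G(a,b)$. No edge of $F$ crosses $S$, so for every $Y$,

$$\sigma(Y)+\sigma(S)\ge\sigma(Y\cap S)+\sigma(Y\cup S).$$

By hypothesis and symmetry, both sets on the right satisfy $\sigma\ge R_G$.

Let $Y$ separate $u$ and $v$. If one of the two sets on the right separates $u,v$ and the other separates $a,b$, then $\sigma(Y)\ge\hat\lambda_G(u,v)$, as required. By complementing $Y$ if necessary, we arrange this in the following cases.

- If $u,v\notin S$, take $a\in Y$.
- If $u,v\in S$, take $b\notin Y$.
- If $u\in S$, $v\notin S$, and $Y$ does not separate $a,b$, take $u\in Y$.

In the remaining case, $S$ separates $u,v$ and $Y$ separates $a,b$. Take $a\in Y$. Then both sets on the right separate $a,b$, so $\sigma(Y)\ge\sigma(S)\ge\lambda_G(u,v)$. ∎

The second lemma eliminates a vertex by pushing its demands to its neighbours, a familiar device for series-parallel multiflows (compare [8]).

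Suppose $z$ has no neighbours in $G$ outside $\{a,b\}$. Let there be $\alpha$ edges $za$ and $\beta$ edges $zb$, where $\alpha\ge\beta\ge0$. Let $G^*$ arise from $G$ by identifying $z$ with $a$. Thus $G^*$ is $G-z$ with $\beta$ extra edges $ab$. Moving $z$ to the side of $a$ never increases the size of a cut of $G$. Hence

$$\lambda_{G^*}=\lambda_G\ \text{ on }V-z,\qquad \lambda_G(z,v)\le\lambda_G(a,v)\ \text{ for }v\notin\{z,a\}.\tag{5}$$

**Lemma 8.** If $(G,F)$ is admissible, one can construct in polynomial time an admissible Eulerian pair $(G',F')$ on $V-z$ with the following properties:

- $G'$ is $G-z$ with at most $\beta$ extra edges $ab$;
- $\hat\lambda_{G'}=\hat\lambda_G$ on $V-z$;
- every $uv$-routing of $(G',F')$ lifts to a $uv$-routing of $(G,F)$.

*Proof.* Put $\varphi=d_F(z)$, and write $\sigma'=d_{G'}-d_{F'}$. In lifting, it suffices to produce edge-disjoint trails, since these can be shortened to paths.

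**Case 1: $\varphi\le\alpha-\beta$.** Identify $z$ with $a$ in both $G$ and $F$. Every new cut corresponds to an old cut with the same value of $\sigma$. So (5) gives admissibility and the equality of connectivities.

To lift a routing, replace the $\beta$ extra edges by paths $azb$. This leaves $\alpha-\beta\ge\varphi$ unused edges $za$. Use one of them for each edge of $F$ at $z$, to extend its path from $a$ to $z$. An edge $za$ of $F$ is routed on a single such edge.

**Case 2: $\varphi>\alpha-\beta$.** By parity, $\varphi\ge\alpha-\beta+2$. Put $\ell=\lambda_{G-z}(a,b)$. Then

$$\lambda_G(z,a)=\alpha+\min(\beta,\ell),\qquad\lambda_G(a,b)=\beta+\ell.$$

If $\ell\ge\beta$, then $\{z\}$ is a minimum $z$–$a$ cut, and $\varphi\ge2$ contradicts (M). So $\ell<\beta$.

Let $(S_a,S_b)$ be a minimum $a$–$b$ cut of $G-z$, with $a\in S_a$ and $b\in S_b$. In $G$, the set $S_a$ is a minimum $a$–$z$ cut, and $S_b$ is a minimum $b$–$a$ cut. By (M), each of these sets is left by at most one edge of $F$. Since $\varphi\ge\alpha-\beta+2$, we conclude:

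> **(∗)** We have $\varphi=2$ and $\alpha=\beta\ge1$. The edges of $F$ at $z$ are $zx$ and $zy$, with $x\in S_a$ and $y\in S_b$. No edge of $F$ joins $S_a$ to $S_b$.

Let $G'$ be $G-z$ with $\alpha-1$ extra edges $ab$, and let $F'=(F-z)+ax+by$. This is an Eulerian pair.

*Lifting.* Replace the extra edges by paths $azb$. One edge $za$ and one edge $zb$ remain. They extend the paths for $ax$ and $by$, which may be trivial, to paths for $zx$ and $zy$.

*Connectivities.* The graph $G'$ is $G^*$ minus one edge $ab$. So $\hat\lambda(u,v)$ can drop only if $\lambda_G(u,v)$ is even and some minimum $u$–$v$ cut $Y$ of $G^*$ separates $a$ and $b$. Since $\alpha=\beta$, both $Y$ and $Y+z$ would then be minimum $u$–$v$ cuts of $G$. By (M), no edge of $F$ would leave either set. But $zx$ leaves one of them. Hence $\hat\lambda_{G'}=\hat\lambda_G$ on $V-z$.

*Admissibility.* The set $S_a$ is a minimum $a$–$b$ cut of $G'$, and $d_{F'}(S_a)=0$. By Lemma 6 and symmetry, it suffices to check sets $Y\subseteq S_a$. Put $\sigma_0=d_{G-z}-d_{F-z}$. Then

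$$\sigma'(Y)=\begin{cases}
\sigma_0(Y)-|Y\cap\{x\}|=\sigma(Y)&\text{if }a\notin Y,\\
\sigma_0(Y)+\alpha-1=\sigma(Y)&\text{if }a,x\in Y,\\
\sigma_0(Y)+\alpha-2=\sigma(Y+z)&\text{if }a\in Y,\ x\notin Y.
\end{cases}$$

Both $R_G(Y)$ and $R_G(Y+z)$ are at least $R_{G'}(Y)$. So $\sigma'(Y)\ge R_{G'}(Y)$ in every case. ∎

*Proof of Theorem 7.* We first claim that, for every nontrivial $X$, the maximum defining $R_G(X)$ is attained by the ends of an edge of $T$. We use induction on $|V|$, the case $|V|=2$ being clear.

Take a vertex $z$ of degree 2 in $T$, and name its neighbours $a,b$ as above. For $v\notin\{z,a\}$, (5) gives

$$\lambda_G(z,a)\ge\min\{\lambda_G(z,v),\lambda_G(v,a)\}=\lambda_G(z,v).$$

If $X$ separates $z,v$, then it separates $z,a$ or $a,v$. Both of these pairs have connectivity at least $\lambda_G(z,v)$. So the maximum is attained by $za\in E(T)$ or by a pair inside $V-z$. In the latter case, apply induction to $G^*$ and $T-z$. This proves the claim.

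Suppose all the routings exist. Given a nontrivial $X$, choose $uv\in E(T)$ attaining $R_G(X)$. The $uv$-routing shows that $d_G(X)\ge d_F(X)+R_G(X)$. So the pair is admissible.

Conversely, suppose $(G,F)$ is admissible, and fix $uv\in E(T)$. Repeatedly apply Lemma 8 to a vertex outside $\{u,v\}$ that has degree 2 in the current 2-tree. We end with an admissible pair $(G'',F'')$ on $\{u,v\}$, so

$$|E(G'')|\ge|E(F'')|+\hat\lambda_G(u,v).\tag{6}$$

This gives a routing by single edges, which lifts to $(G,F)$.

The algorithm runs this procedure for every $uv\in E(T)$. It rejects if (∗) fails in an occurrence of Case 2, or if (6) fails at the end. An admissible pair is never rejected. If no test fails, the lifting steps produce all the routings, because lifting does not use admissibility. The graphs never grow, so the running time is polynomial. ∎

This proves Theorem 2(a).

## 5. Planar graphs of maximum degree three

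**Removing bridges.** Let $(G,F)$ be an Eulerian pair. If an edge of $F$ joins two components of $G$, the pair is not admissible. Otherwise it is admissible exactly when its restriction to each component is. So assume $G$ is connected.

Let $ab$ be a bridge, and let $S$ be its side containing $a$. By (M) and parity, we may reject unless exactly one edge $xy$ of $F$ leaves $S$, say with $x\in S$. Delete $ab$ from $G$, and replace $xy$ in $F$ by $xa$ and $by$.

The result is an Eulerian pair with the same function $\hat\lambda$. No value of $\sigma$ increases, since a set separating $x,y$ separates at least one of the pairs $\{x,a\}$, $\{a,b\}$, $\{b,y\}$. The values on subsets of $S-a$ and of $(V\setminus S)-b$ do not change. Up to complementation within a component, these are all the cuts of the two new components. So the new pair is admissible if and only if the old one is.

We may therefore assume that $G$ is 2-edge-connected, has at least two vertices, and has maximum degree at most 3. Admissibility now means

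$$\sigma(X)\ge2\quad\text{for every nontrivial }X.\tag{7}$$

Applied to singletons, (7) forces $F$ to be a pairing. We reject if it is not.

A *thread* is a path whose two distinct ends have degree 3 and whose inner vertices have degree 2. It is *paired* if its ends are joined by an edge of $F$.

**Theorem 9.** Let $G$ be a 2-edge-connected planar graph with at least two vertices and maximum degree at most 3. A pairing $F$ is cut-admissible if and only if $G$ has an ear decomposition, starting from a cycle, in which the pairs of ends of the ears are exactly the edges of $F$.

*Proof.* **Step 1: deleting a paired thread.** Delete the edges and inner vertices of a paired thread $P$, and delete its pair from $F$. This gives a pair $(G',F')$ on a vertex set $V'$. We have

$$\sigma(X)=\sigma'(X\cap V')+\varepsilon(X),$$

where $\varepsilon(X)$ is the number of edges of $P$ leaving $X$, minus 1 if $X$ separates the ends of $P$.

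The number $\varepsilon(X)$ is nonnegative. Every subset of $V'$ extends to a set with $\varepsilon=0$. If $X$ is nontrivial but $X\cap V'$ is trivial in $V'$, then $\varepsilon(X)\ge2$. Thus (7) holds for $(G,F)$ if and only if it holds for $(G',F')$. In that case $G'$ is again 2-edge-connected.

A cycle with $F=\emptyset$ satisfies (7), and the last ear of a decomposition as in the theorem is a paired thread. So the "if" direction follows by induction. For the converse, by induction it suffices to prove Step 2.

**Step 2: if (7) holds and $G$ is not a cycle, then $G$ has a paired thread.** Suppress all vertices of degree 2. This preserves (7) and gives a cubic graph, which is loopless because it is bridgeless. We must find an edge whose ends are paired.

If this cubic graph is 3-edge-connected, call it $J$. Otherwise choose an inclusion-minimal set $S$ left by exactly two edges. By (7), no edge of $F$ leaves $S$. Contract the complement of $S$, which is connected, and suppress the resulting vertex. This creates one *artificial* edge. Call the new graph $J$.

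In both cases $J$ is planar and cubic, and it satisfies (7) with the restricted pairing. It is also 3-edge-connected. Indeed, in the second case a 2-edge-cut of $J$ would have a side containing at most one end of the artificial edge, and that side would contradict the minimality of $S$.

If $J$ has two vertices, they are paired and joined by a non-artificial edge. Otherwise $J$ is a simple 3-connected cubic planar graph. Let $N$ be its number of vertices. It has $N/2$ pairs and, by Euler's formula, $N/2+2$ faces.

Every face boundary is an induced cycle, so its vertex set $X$ has $d_J(X)=|X|$. If $X$ contained no pair, then $d_F(X)=|X|$, contrary to (7). So every face boundary contains a pair.

In a 3-connected plane graph, two nonadjacent vertices lie on at most one common face, and two adjacent vertices lie on exactly two. Hence at least two pairs are adjacent in $J$. At least one of them is joined by a non-artificial edge, which corresponds to a paired thread of $G$. ∎

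By Steps 1 and 2, we can test (7) by deleting paired threads in any order for as long as possible. We accept exactly when a single cycle remains. This proves Theorem 2(b).

## 6. Bounded degree and treewidth

We prove Theorem 2(c). The graph $G+F$ may have large treewidth even when $G$ does not, but such instances can be rejected at once.

Compute a tree decomposition of $G$ of width $O(w)$ in time $2^{O(w)}n^{O(1)}$ [9]. By duplicating bags, make it rooted and binary, and assign each vertex of $G$ to its own leaf whose bag contains it. For a node $t$, let $V_t$ be the set of vertices assigned to leaves of the subtree rooted at $t$.

Consider an edge of $G$ leaving $V_t$. The bags containing at least one of its ends form a connected subtree, with nodes both inside and outside the subtree rooted at $t$. So one end lies in the bag of $t$. It follows that $d_G(V_t)=O(\Delta w)$.

If $d_F(V_t)>d_G(V_t)$ for some $t$, reject. Otherwise let $B_t\subseteq V_t$ consist of the vertices incident with an edge of $G+F$ leaving $V_t$. Then $|B_t|=O(\Delta w)$.

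Fix distinct vertices $u,v$. For each $t$ and each $Y\subseteq B_t$, compute the minimum of

$$d_{G[V_t]}(X)-d_{F[V_t]}(X)$$

over all $X\subseteq V_t\setminus\{v\}$ such that $X\cap B_t=Y$, and $u\in X$ if $u\in V_t$.

If $t$ has children $t_1,t_2$, then $B_t\subseteq B_{t_1}\cup B_{t_2}$. Every edge between $V_{t_1}$ and $V_{t_2}$ also has both ends in this union. So the table for $t$ is obtained by trying all $2^{O(\Delta w)}$ pairs of entries of its children's tables.

At the root we obtain the minimum of $\sigma$ over all $u$–$v$ cuts. Comparing it with $\hat\lambda_G(u,v)$ for all $u,v$ decides CA.

The statements about OA in Theorem 2 follow from Lemma 4. ∎

## 7. What remains open

Theorems 1 and 2 also give the classification of Corollary 3 without the planarity assumption, except in the single case $\Delta=3$, $w=\infty$. I do not settle that case. By Theorem 1(c), allowing one vertex of larger degree already makes the problem hard. The algorithms for OA are proved only for 2-edge-connected graphs, since otherwise OA and CA can differ.
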